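\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathbf n}
\newcommand{\hyp}{{}_2\mathrm F_1}
\newcommand{\sz}{\mathsf z}
\newcommand{\sy}{\mathsf y}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sd}{\mathsf d}

\begin{document}
\title{Hitting time of skew Brownian motions in the natural time scale and law of the $n$-point motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two skew Brownian motions driven by the same Brownian motion may meet, and the law of their local times at the meeting is known. We compute the law of the meeting time itself, jointly with these local times, for all starting points and all skewness coefficients in $(-1,1)$. When the coefficients have the same sign and one process starts from $0$, this time is distributed as a Brownian passage time at an explicit random level. We find its exact tail, which carries a logarithmic factor when the coefficients are equal. We then treat any number of processes with nonzero coefficients. The law of the first collision and the resolvent before it are given by products of explicit hypergeometric kernels. For equal coefficients the formula holds at all times and describes the $n$-point motion of the skew Brownian flow.

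\textbf{MSC 2020}. Primary: 60H10, Secondary: 60J55, 60J65.

\textbf{Key words}: Skew Brownian motion; Coalescence time; Local time; Stochastic flow; Hypergeometric function.
\end{abstract}

\section{Presentation of the problem}

Let $B$ be a standard Brownian motion. For $x_j\in\mathbb R$ and $\beta_j\in(-1,1)$, the equation
\begin{equation}\label{E:skew}
X^j_t=x_j+B_t+\beta_jL^j_t,
\end{equation}
where $L^j$ is the symmetric local time of $X^j$ at $0$, has a unique strong solution \cite{HS}, the skew Brownian motion. Two solutions $X^1,X^2$ have the same increments away from the origin, and yet they may meet. We write $T^\star$ for their hitting time and $U^\star=L^1_{T^\star}$.

Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM} proved that $T^\star<\infty$ when $\beta_1=\beta_2\ne0$. In that case Burdzy and Chen \cite{BC} found the law of $U^\star$ and a Ray--Knight theorem in the starting point. Gloter and Martinez \cite{GM} allowed different coefficients and expressed $U^\star$ through Beta variables when $x_1=0$. In \cite{GM2} they followed the distance between the processes beyond $T^\star$. The most complete results that we know are due to A\"id\'ekon, Wang and Yu \cite{AWY}. Using squared Bessel flows, they give the exact condition for $T^\star<\infty$ and describe $U^\star$ as a Markov process indexed by the starting point.

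All these laws are expressed in the scale of local time, and they do not tell how long one waits for the meeting. To our knowledge the law of $T^\star$ has not been computed, even for equal coefficients.

In this paper we obtain the joint law of $(T^\star,U^\star)$ with no restriction on the coefficients or on the starting points (Theorem \ref{T:joint}). It is the density of \cite{GM} with every distance $y$ replaced by $\sinh(\theta y)/\theta$, multiplied by an exponential factor. The law of $T^\star$ and its tail follow (Theorem \ref{T:time} and Corollary \ref{C:tail}). We then solve the problem for $n$ processes (Theorem \ref{T:n}, Proposition \ref{P:kernels} and Corollary \ref{C:res}).

We view $-B$ as a particle moving among barriers which it pushes, as in \cite{BBKM,BC}, and we study each gap between two barriers in its own clock. The splitting of the Brownian path along one barrier is due to Pitman and Winkel \cite{PW}. The independence of the gaps is a counterpart of the additivity of squared Bessel flow lines exploited in \cite{AWY}, and the hyperbolic sines are familiar from the formula of Pitman and Yor \cite{PY} for Bessel bridges. Our proofs do not rely on these works, nor on the results of \cite{GM}.

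Section \ref{S:main} contains the statements, and Section \ref{S:gap} describes the motion in a gap. Section \ref{S:two} deals with two processes and Section \ref{S:n} with several. Two hypergeometric computations are postponed to the Appendix.

\section{Main results}\label{S:main}

Consider $n\ge2$ solutions of \eqref{E:skew} with $x_1<\dots<x_n$. Put
\[
W=-B,\qquad K^j=x_j+\beta_jL^j,\qquad p_j=\frac{1+\beta_j}2,\qquad q_j=\frac{1-\beta_j}2 .
\]
Then $X^j=K^j-W$, and the barrier $K^j$ moves only when $W$ touches it. If $\beta_j\neq0$, it is at level $k$ when its local time equals $\ell_j(k)=(k-x_j)/\beta_j$. With $K^0=-\infty$ and $K^{n+1}=+\infty$, the time spent in the $j$-th gap is
\[
A^j_t=\int_0^t\ind_{\{K^j_s<W_s<K^{j+1}_s\}}\dd s,\qquad 0\le j\le n .
\]
For $\theta\ge0$ we set $\sigma(y)=\sinh(\theta y)/\theta$, with $\sigma(y)=y$ if $\theta=0$. We write $\bb$ for the Beta function, $\mathcal B$ for the Beta law, $(\alpha)_i=\Gamma(\alpha+i)/\Gamma(\alpha)$, and $x^\pm$ for the positive and negative parts of $x$.

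We begin with $n=2$. Up to $T^\star$, the clocks $A^0,A^1,A^2$ add up to $t$. They measure the time during which the two processes are both positive, of opposite signs, and both negative. The difference $X^2-X^1$ is locally constant when neither process vanishes, so both vanish at $T^\star$. On $\{T^\star<\infty\}$ we may therefore define
\[
\Lambda=W_{T^\star}=x_1+\beta_1U^\star=x_2+\beta_2L^2_{T^\star}.
\]
Let $\kappa=\beta_1-\beta_2+2\beta_1\beta_2$ and, when $\beta_1\beta_2\ne0$,
\[
a=\frac{1-\beta_1}{2\beta_1},\qquad b=\frac{1+\beta_2}{2\beta_2},\qquad \rho=b-a=\frac{\kappa}{2\beta_1\beta_2}.
\]
If $\kappa>0$ and $\beta_1\beta_2\neq0$, there are three cases, to which we attach a constant $c$:
\[
\begin{array}{lll}
(++)&\beta_1,\beta_2>0,\ \rho>0,& c=\bb(\rho,a),\\
(+-)&\beta_2<0<\beta_1,& c=\bb(1-b,a),\\
(--)&\beta_1,\beta_2<0,\ \rho>0,& c=\bb(\rho,1-b).
\end{array}
\]
For $k=(k_1,k_2)$ with $k_1<k_2$, let $I(k)$ be $(k_2,\infty)$, $(k_1,k_2)$ or $(-\infty,k_1)$ respectively. Define
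\begin{equation}\label{E:fg}
\begin{aligned}
f_u(k)&=c^{-1}\sigma(k_2-k_1)^\rho\,\sigma(|u-k_1|)^{-b}\,\sigma(|u-k_2|)^{a-1}\ind_{I(k)}(u),\\
g_u(k)&=\frac ba\,\frac{\sigma(u-k_2)}{\sigma(u-k_1)}\,f_u(k).
\end{aligned}
\end{equation}
Finally, put
\[
\pi_1=\frac{\sigma(x_2^+-x_1^+)}{\sigma(x_2-x_1)},\qquad \pi_2=\frac{\sigma(x_1^--x_2^-)}{\sigma(x_2-x_1)},
\]
so that $(\pi_1,\pi_2)=(1,0)$ when $x_1\ge0$.

\begin{theo}\label{T:joint}
Let $x_1<x_2$ and $\beta_1,\beta_2\in(-1,1)$. Almost surely, $T^\star=\infty$ if $\kappa\le0$ and $T^\star<\infty$ if $\kappa>0$. If $\kappa>0$ and $\beta_1\beta_2\ne0$, then for all $\theta_0,\theta,\theta_2\ge0$,
\begin{multline}\label{E:joint}
\E\Big[e^{-\frac12(\theta_0^2A^0_{T^\star}+\theta^2A^1_{T^\star}+\theta_2^2A^2_{T^\star})};\ \Lambda\in\dd u\Big]\\
=e^{-\theta_0(x_1^++p_1\ell_1(u))-\theta_2(x_2^-+q_2\ell_2(u))}\,\big(\pi_1f_u+\pi_2g_u\big)(x_1,x_2)\,\dd u .
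\end{multline}
\end{theo}

\begin{rem}\label{R:zero}
The choice $\theta_0=\theta=\theta_2$ gives the joint law of $(T^\star,U^\star)$. The choice $\theta_0=\theta=\theta_2=0$, $x_1=0$ gives Theorems 3 and 4 of \cite{GM}. The case of a zero coefficient is elementary. If $\beta_2=0<\beta_1$, then $T^\star$ is the time at which $L^1$ reaches $(x_2-x_1)/\beta_1$. Since $|X^1|$ is a reflected Brownian motion, $T^\star$ is then a Brownian passage time at level $|x_1|+(x_2-x_1)/\beta_1$. The case $\beta_2<0=\beta_1$ is symmetric.
\end{rem}

In the setting of \cite{GM}, the law of $T^\star$ takes a simple form. Put $m=a$ if both coefficients are positive and $m=1-b$ if both are negative.

\begin{theo}\label{T:time}
Let $x_1=0$ and $x_2=x>0$. In case $(++)$ set $\alpha=\frac1{2\beta_1}$ and $y_0=\frac x{\beta_1}$. In case $(--)$ set $\alpha=\frac1{2|\beta_2|}$ and $y_0=x+\frac x{|\beta_2|}$. In both cases, $T^\star$ has the law of the passage time of a Brownian motion at the independent level $y_0+2xN$, where
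\[
\PP(N=i)=\frac{(\alpha)_i}{i!}\,\frac{\bb(\rho+\alpha,m+i)}{\bb(\rho,m)},\qquad i\ge0 .
\]
That is,
\[
\PP(T^\star\in\dd t)=\sum_{i\ge0}\PP(N=i)\,\frac{y_0+2xi}{\sqrt{2\pi t^3}}\,e^{-(y_0+2xi)^2/2t}\,\dd t .
\]
In case $(+-)$,
\[
\E\big[e^{-\theta^2T^\star/2}\big]=\hyp\Big(\frac1{2\beta_1},1-b;1-\rho;1-e^{2\theta x}\Big).
\]
\end{theo}

\begin{coro}\label{C:tail}
Let $x_1=0$, $x_2=x>0$ and $\kappa>0$. As $t\to\infty$,
\[
\PP(T^\star>t)\sim
\begin{cases}
\dfrac{x(1-\beta_2)}{\beta_1-\beta_2}\sqrt{\dfrac2{\pi t}}&\text{if }\beta_1>\beta_2,\\[3mm]
\dfrac{x(1-\beta)}{2\beta^2}\,\dfrac{\log t}{\sqrt{2\pi t}}&\text{if }\beta_1=\beta_2=\beta,\\[3mm]
\dfrac{c_*\,\Gamma(1-\rho)}{\rho\,\Gamma(1-\rho/2)}\Big(\dfrac{8x^2}t\Big)^{\rho/2}&\text{if }\beta_1<\beta_2 .
\end{cases}
\]
In the last case $0<\rho<1$ and $c_*=\Gamma(\rho+\alpha)/(\Gamma(\alpha)\bb(\rho,m))$.
\end{coro}

We now take any $n\ge2$ and assume that no $\beta_j$ is zero. Let $T_j$ be the hitting time of $X^j$ and $X^{j+1}$, and let $T=\min_jT_j$ be the time of the first collision. For $\ell_j(k)\ge0$, put $\tau^j(k)=\inf\{t: L^j_t>\ell_j(k)\}$. To each pair of neighbours we attach
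\begin{align*}
F_j(k,\dd k')&=\E\big[e^{-\theta^2A^j_\tau/2};\ \tau<T_j,\ K^{j+1}_\tau\in\dd k'\big],&&\tau=\tau^j(k),\\
G_j(k',\dd k)&=\E\big[e^{-\theta^2A^j_\tau/2};\ \tau<T_j,\ K^{j}_\tau\in\dd k\big],&&\tau=\tau^{j+1}(k'),\\
\nu_j(\dd u)&=\E\big[e^{-\theta^2A^j_{T_j}/2};\ T_j<\infty,\ K^j_{T_j}\in\dd u\big].
\end{align*}
The measure $\nu_j$ is given by Theorem \ref{T:joint} with $\theta_0=\theta_2=0$. The kernels $F_j,G_j$ are computed in Proposition \ref{P:kernels}. Set
\[
\omega(k)=\exp\big(-\theta\,[\,x_1^++p_1\ell_1(k_1)+x_n^-+q_n\ell_n(k_n)\,]\big).
\]

\begin{theo}\label{T:n}
In the products below, $j$ ranges over $\{1,\dots,n-1\}$.

(i) If $\ell_i(k_i)>0$ and $\tau=\tau^i(k_i)$, then
\begin{equation}\label{E:prod}
\E\big[e^{-\theta^2\tau/2};\tau<T,(K^j_\tau)_{j\ne i}\in\dd k\big]
=\omega(k)\prod_{j<i}G_j(k_{j+1},\dd k_j)\prod_{j\ge i}F_j(k_j,\dd k_{j+1}).
\end{equation}

(ii) On $\{T<\infty\}$, almost surely only one pair meets at time $T$, and
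\begin{multline*}
\E\big[e^{-\theta^2T/2};\ T=T_i<\infty,\ K_T\in\dd k\big]\\
=\omega(k)\,\nu_i(\dd k_i)\,\delta_{k_i}(\dd k_{i+1})\prod_{j<i}G_j(k_{j+1},\dd k_j)\prod_{j>i}F_j(k_j,\dd k_{j+1}).
\end{multline*}

(iii) If all the coefficients equal $\beta$, then \eqref{E:prod} holds without the restriction $\tau<T$, provided that the atom $\nu_j(\{u:(k-u)/\beta>0\})\,\delta_k$ is added to $F_j(k,\cdot)$ and to $G_j(k,\cdot)$.
\end{theo}

It suffices to describe the kernels of the pair $(X^1,X^2)$. For $k_1<k_2$ with $\ell_1(k_1),\ell_2(k_2)>0$, put
\begin{gather*}
\sz=\sigma(x_2-x_1),\qquad \sy=\sigma(k_2-k_1),\qquad \sd_j=\sigma(|k_j-x_j|),\\
\su=\sigma(|x_2-k_1|),\qquad \sv=\sigma(|k_2-x_1|),\qquad
\eta=\frac{\sigma(k_1-x_1)\sigma(k_2-x_2)}{\sz\,\sy}.
\end{gather*}
We have $1-\eta=\sigma(x_2-k_1)\sigma(k_2-x_1)/(\sz\sy)$. Hence $\eta>1$ only in two situations: both coefficients are positive and $k_1>x_2$, or both are negative and $k_2<x_1$. With $\gamma=\max(a,b)$ and $\gamma'=\min(a,b)$, we set in these two situations respectively
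\[
C=\frac{\Gamma(\gamma)}{\Gamma(\gamma')\Gamma(1+|\rho|)},\qquad C=\frac{\Gamma(1-\gamma')}{\Gamma(1-\gamma)\Gamma(1+|\rho|)} .
\]

\begin{prop}\label{P:kernels}
Let $\beta_1\beta_2\ne0$ and $x_1\ge0$. Then
\begin{align*}
F_1(k_1,\dd k_2)&=(\su/\sz)^a\ind_{\{k_1<x_2\}}\delta_{x_2}(\dd k_2)+F(k_1,k_2)\,\dd k_2,\\
G_1(k_2,\dd k_1)&=G(k_1,k_2)\,\dd k_1,
\end{align*}
where $F,G$ vanish outside the above range of $(k_1,k_2)$. For $\eta<1$, and in the limit for $\eta=1$,
\begin{equation}\label{E:near}
\begin{aligned}
F&=|ab|\,\sd_1\,\su^{a+b}\,\sz^{-a-1}\sy^{-b-1}\,\hyp(a+1,b+1;2;\eta),\\
G&=|a|\,\su^{a+b-1}\,\sz^{-a}\sy^{-b}\,\hyp(a,b;1;\eta).
\end{aligned}
\end{equation}
For $\eta>1$,
\begin{equation}\label{E:far}
\begin{aligned}
F&=|\gamma|\,C\,\sz^{\rho^+}\sy^{\rho^-}\su^{a+b}\,\sd_1^{-\gamma}\sd_2^{-\gamma-1}\,\hyp(\gamma,\gamma+1;1+|\rho|;1/\eta),\\
G&=|a|\,C\,\sz^{\rho^+}\sy^{\rho^-}\su^{a+b-1}(\sd_1\sd_2)^{-\gamma}\,\hyp(\gamma,\gamma;1+|\rho|;1/\eta).
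\end{aligned}
\end{equation}
For general $x_1<x_2$, the kernels are $\pi_1$ times the above ones plus $\pi_2$ times their mirror images. The mirror image is obtained by exchanging $F_1$ with $G_1$ and replacing $(x_j,k_j,\beta_j)$ by $-(x_{3-j},k_{3-j},\beta_{3-j})$.
\end{prop}

The law of the whole system at an independent exponential time follows. Let $\mu_i(\ell,\dd k)$ be the measure \eqref{E:prod} with $k_i=x_i+\beta_i\ell$. Let $h_i(w,k)$ be equal to
\[
2q_i\frac{\sigma(k_{i+1}-w)}{\sigma(k_{i+1}-k_i)}\ \text{ if }k_i<w<k_{i+1},\qquad
2p_i\frac{\sigma(w-k_{i-1})}{\sigma(k_i-k_{i-1})}\ \text{ if }k_{i-1}<w<k_i,
\]
and to $0$ otherwise. In the two unbounded gaps the ratio is read as $e^{-\theta|w-k_i|}$. Let $S$ be the first time at which some $X^j$ vanishes. Before $S$ the barriers do not move.

\begin{coro}\label{C:res}
For $\theta>0$ and measurable $\varphi\ge0$,
\[
\E\int_S^Te^{-\theta^2t/2}\varphi(W_t,K_t)\,\dd t=\sum_{i=1}^n\int_0^\infty\dd\ell\int\mu_i(\ell,\dd k)\int h_i(w,k)\varphi(w,k)\,\dd w .
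\]
If the coefficients are equal, the same formula holds with $T$ replaced by $\infty$ and $\mu_i$ modified as in Theorem \ref{T:n} (iii).
\end{coro}

\begin{rem}
For $\theta=0$, the Markov structure in the index $j$ that appears in Theorem \ref{T:n} is related to the Ray--Knight theorems of \cite{BC,AWY}. In those theorems, the processes indexed by the starting point share one coefficient. We do not describe the motion after the first collision when the coefficients differ.
\end{rem}

\section{Motion between two consecutive barriers}\label{S:gap}

\subsection{Equations of a gap}

Let $M^j_t=\int_0^t\ind_{\{K^j_s<W_s<K^{j+1}_s\}}\dd W_s$, so that $\langle M^j\rangle=A^j$. As long as the barriers keep their order, these martingales are orthogonal and $\sum_jA^j_t=t$. Tanaka's formula reads
\[
\dd(X^j)^+=\ind_{\{X^j>0\}}\dd B+p_j\dd L^j,\qquad \dd(X^j)^-=-\ind_{\{X^j<0\}}\dd B+q_j\dd L^j .
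\]
For the two unbounded gaps it gives
\begin{equation}\label{E:outer}
(X^1)^+=x_1^+-M^0+p_1L^1,\qquad (X^n)^-=x_n^-+M^n+q_nL^n .
\end{equation}
For $1\le j<n$, put $P=(X^j)^--(X^{j+1})^-$ and $Q=(X^{j+1})^+-(X^j)^+$. Up to $T_j$ these processes are nonnegative, $P+Q=K^{j+1}-K^j$, and
\begin{equation}\label{E:PQ}
\begin{aligned}
\dd P&=\dd M^j+q_j\dd L^j-q_{j+1}\dd L^{j+1},& P\,\dd L^j&=0,\\
\dd Q&=-\dd M^j-p_j\dd L^j+p_{j+1}\dd L^{j+1},& Q\,\dd L^{j+1}&=0 .
\end{aligned}
\end{equation}

\subsection{A family of local martingales}

\begin{lem}\label{L:mart}
Let $n=2$ and $\beta_1\beta_2\ne0$. Let $f,g$ be $\mathcal C^1$ functions on $\{k_1<k_2\}$ such that, with $y=k_2-k_1$,
\begin{equation}\label{E:back}
\sigma(y)\,\partial_1f=a\,(\sigma'(y)f-g),\qquad \sigma(y)\,\partial_2g=b\,(\sigma'(y)g-f).
\end{equation}
Put
\[
\Phi_t=\frac{\sigma(Q_t)f(K_t)+\sigma(P_t)g(K_t)}{\sigma(P_t+Q_t)} .
\]
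Then $e^{-\theta^2A^1_t/2}\Phi_t$ is a stochastic integral with respect to $M^1$ on $[0,T^\star)$, up to its initial value.
\end{lem}

\begin{proof}
Regard $\Phi$ as a function of $(P,Q,K^1,K^2)$ and apply It\^o's formula with \eqref{E:PQ}. The terms in $\dd A^1$ cancel because $(\partial_P-\partial_Q)^2\Phi=\theta^2\Phi$. The measure $\dd L^1$ is carried by $\{P=0\}$, where
\[
\Phi=f,\qquad \partial_Q\Phi=0,\qquad \partial_P\Phi=\frac{g-\sigma'(y)f}{\sigma(y)} .
\]
Its coefficient is therefore $q_1\partial_P\Phi+\beta_1\partial_1f$, which vanishes since $q_1=\beta_1a$. In the same way, the coefficient of $\dd L^2$ is $p_2(f-\sigma'(y)g)/\sigma(y)+\beta_2\partial_2g=0$.
\end{proof}

\subsection{Independence of the gaps}

\begin{lem}\label{L:indep}
On an enlarged probability space, there are independent triples $(\zeta_j,\lambda_j,\lambda_j')$, $0\le j\le n$, with $\lambda_j,\lambda'_j$ continuous and nondecreasing on $[0,\zeta_j)$, such that for $t<T$,
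\begin{equation}\label{E:clock}
A^j_t<\zeta_j,\qquad L^j_t=\lambda_j(A^j_t),\qquad L^{j+1}_t=\lambda'_j(A^j_t).
\end{equation}
Here $\lambda_0$ and $\lambda'_n$ are omitted. Moreover:
\begin{enumerate}
\item[(a)] $\zeta_0=\zeta_n=\infty$, and $p_1\lambda_0'$ and $q_n\lambda_n$ are the positive parts of the running maxima of Brownian motions started from $-x_1^+$ and $-x_n^-$.
\item[(b)] For $1\le j<n$, the triple has the same law as in the system made of $X^j,X^{j+1}$ alone. In that system $A^j_t\uparrow\zeta_j$ as $t\uparrow T_j$, and $\{T_j<\infty\}=\{\lambda_j(\zeta_j-)<\infty\}$.
\item[(c)] If the coefficients are equal, \eqref{E:clock} holds for all $t<T_j$, and for all $t$ if $j\in\{0,n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Knight's theorem \cite[Theorem V.1.10]{RY} to the martingales $M^j$ stopped at $T$. It gives independent Brownian motions $\widehat W^j$ such that $M^j_t=\widehat W^j(A^j_t)$ for $t\le T$. Then (a) follows from \eqref{E:outer} and Skorokhod's lemma \cite[Lemma VI.2.1]{RY}.

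For $1\le j<n$, regard \eqref{E:PQ} as a deterministic problem driven by a continuous path, under the constraint $P+Q>0$. While $Q>0$, the second local time is constant and Skorokhod's lemma determines the first. While $P>0$, the roles are exchanged. The times at which one switches between these two rules cannot accumulate while $P+Q>0$. So there is a unique maximal solution, defined up to the accumulation time of the switches, and it depends measurably on the driving path. This construction commutes with continuous nondecreasing time changes. Let $(\zeta_j,\lambda_j,\lambda_j')$ be the lifetime and the local times of the solution driven by $\widehat W^j$. Uniqueness gives \eqref{E:clock}, and the law of the triple does not depend on the other processes.

For the pair alone, as $t\uparrow T_j$, either $T_j<\infty$ and $P+Q\to0$, or $T_j=\infty$ and $L^j_t\to\infty$. Neither can happen while $A^j_t$ stays in a compact subset of $[0,\zeta_j)$. This proves (b).

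If the coefficients are equal, pathwise uniqueness shows that two processes stay together once they have met. The order is never reversed, so Knight's theorem applies to the unstopped martingales. This proves (c).
\end{proof}

\section{Hitting time of two skew Brownian motions}\label{S:two}

\subsection{Case $\kappa\le0$ (first part of Theorem \ref{T:joint})}

If $\beta_1\le0\le\beta_2$, the distance $K^2-K^1$ is nondecreasing and $T^\star=\infty$. Otherwise, $\kappa\le0$ means that the coefficients have the same sign and $\rho\le0$. Take $\theta=0$. The pairs
\[
(f,g)=\Big(y^\rho,\frac ba\,y^\rho\Big)\ \text{ if }\rho<0,\qquad (f,g)=\Big(-\log y,\,-\log y-\frac1a\Big)\ \text{ if }\rho=0,
\]
solve \eqref{E:back}, and $b/a>0$. Since $\Phi$ is a convex combination of $f$ and $g$, it tends to $+\infty$ as $t\uparrow T^\star$ on $\{T^\star<\infty\}$. A continuous local martingale cannot do so. Hence $T^\star=\infty$ almost surely.

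\subsection{Case $\kappa>0$ (end of the proof of Theorem \ref{T:joint})}

By Remark \ref{R:zero}, we may assume $\beta_1\beta_2\ne0$. Let $\varphi$ be smooth with compact support, and put
\[
f(k)=\int\varphi(u)f_u(k)\,\dd u,\qquad g(k)=\int\varphi(u)g_u(k)\,\dd u .
\]

\textbf{Step 1: Regularity and values on the diagonal.} Substitute $u=k_1+yr$, with $y=k_2-k_1$ and $r\in I(0,1)$. When $\theta=0$, the measures $f_u\dd u$ and $g_u\dd u$ become probability laws for $r$ which do not depend on $k$. Indeed, their images are given by the following table.
\begin{equation}\label{E:table}
\begin{array}{cccc}
\text{case}&\text{variable}&f_u\dd u&g_u\dd u\\
(++)&1/r&\mathcal B(\rho,a)&\mathcal B(\rho,a+1)\\
(+-)&r&\mathcal B(1-b,a)&\mathcal B(-b,a+1)\\
(--)&1/(1-r)&\mathcal B(\rho,1-b)&\mathcal B(\rho,-b)
\end{array}
\end{equation}
When $\theta>0$, these laws are multiplied by powers of the smooth positive function $\sigma(d)/d$, taken at $d=y$, $yr$ and $y(r-1)$. It follows that $f,g$ are smooth on $\{k_1<k_2\}$ and bounded on bounded sets. By dominated convergence, both tend to $\varphi(v)$ as $k\to(v,v)$.

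\textbf{Step 2: The pair $(f,g)$ solves \eqref{E:back}.} Let $\chi=\sigma'/\sigma$. For $u\in I(k)$,
\[
\partial_1\log f_u=-\rho\chi(y)+b\chi(u-k_1),\qquad \partial_2\log g_u=\rho\chi(y)-a\chi(u-k_2).
\]
The identity $\chi(r)-\chi(s)=\sigma(s-r)/(\sigma(r)\sigma(s))$ gives
\[
\chi(y)-\chi(u-k_1)=\frac{\sigma(u-k_2)}{\sigma(y)\sigma(u-k_1)},\qquad
\chi(y)+\chi(u-k_2)=\frac{\sigma(u-k_1)}{\sigma(y)\sigma(u-k_2)} .
\]
These relations show that $(f_u,g_u)$ solves \eqref{E:back}. No boundary term arises when we integrate in $u$. Indeed, $k_1$ is an endpoint of $I(k)$ only if $b<0$, and then $f_u$ vanishes there like $|u-k_1|^{-b}$. Likewise $k_2$ is an endpoint only if $a>0$, and then $g_u$ vanishes there like $|u-k_2|^a$.

\textbf{Step 3: Optional stopping.} Assume first that $\theta_0,\theta,\theta_2>0$. By Lemma \ref{L:mart} and the orthogonality of $M^0,M^1,M^2$, the process
\[
Y_t=\exp\Big(\theta_0M^0_t-\theta_2M^2_t-\tfrac12(\theta_0^2A^0_t+\theta^2A^1_t+\theta_2^2A^2_t)\Big)\Phi_t
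\]
is a local martingale on $[0,T^\star)$. If $\Phi_t\ne0$, then $I(K_t)$ contains a point $u$ of the support of $\varphi$, and so $L^j_t\le\ell_j(u)$ for $j=1,2$. By \eqref{E:outer},
\[
M^0\le x_1^++p_1L^1,\qquad -M^2\le x_2^-+q_2L^2,
\]
with equality at $T^\star$. Also $\sigma(P)+\sigma(Q)\le\sigma(P+Q)$. With Step 1, this shows that $Y$ is bounded, and that $Y_t\to0$ on $\{T^\star=\infty\}$. On $\{T^\star<\infty\}$ we have $\Phi_t\to\varphi(\Lambda)$. Since $Y_0=(\pi_1f+\pi_2g)(x_1,x_2)$, optional stopping gives \eqref{E:joint}, with the expectation restricted to $\{T^\star<\infty\}$.

We may now let any of the three parameters decrease to $0$. When all of them vanish, the right-hand side of \eqref{E:joint} has mass one by \eqref{E:table}. Hence $T^\star<\infty$ almost surely. \qed

\subsection{Inversion of the Laplace transform (proof of Theorem \ref{T:time})}

Since $p_1/\beta_1=a+1$ and $q_2/\beta_2=b-1$, Theorem \ref{T:joint} gives
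\[
\E[e^{-\theta^2T^\star/2}]=\int e^{-\theta((a+1)u+(b-1)(u-x))}f_u(0,x)\,\dd u .
\]
Let $\theta>0$ and $\psi(d)=e^{2\theta d}-1=2\theta e^{\theta d}\sigma(d)$. We change the variable from $u$ to $v$ as in the table below. The integrand becomes the weight in the last column, multiplied by the Beta law of the column $f_u\dd u$ of \eqref{E:table}.
\[
\begin{array}{cccc}
\text{case}&v&1-v&\text{weight}\\
(++)&\psi(x)/\psi(u)&e^{2\theta x}\psi(u-x)/\psi(u)&e^{-\theta u/\beta_1}\\
(+-)&\psi(u)/\psi(x)&e^{2\theta u}\psi(x-u)/\psi(x)&e^{-\theta u/\beta_1}\\
(--)&\psi(x)/\psi(x-u)&e^{2\theta x}\psi(-u)/\psi(x-u)&e^{-\theta x-\theta(x-u)/|\beta_2|}
\end{array}
\]
In case $(+-)$ we obtain, with $V\sim\mathcal B(1-b,a)$,
\begin{equation}\label{E:opp}
\E[e^{-\theta^2T^\star/2}]=\E\big[(1+(e^{2\theta x}-1)V)^{-1/(2\beta_1)}\big].
\end{equation}
This is Euler's integral for the announced hypergeometric function. In the other two cases we obtain, with $V\sim\mathcal B(\rho,m)$,
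\begin{align*}
\E[e^{-\theta^2T^\star/2}]&=e^{-\theta y_0}\,\E\Big[\Big(\frac V{1-(1-V)e^{-2\theta x}}\Big)^\alpha\Big]\\
&=\sum_{i\ge0}\frac{(\alpha)_i}{i!}\,\E[V^\alpha(1-V)^i]\,e^{-\theta(y_0+2xi)} .
\end{align*}
The coefficients are the numbers $\PP(N=i)$, and $e^{-\theta y}$ is the transform of the Brownian passage time at level $y$. \qed

\subsection{Tail of the hitting time (proof of Corollary \ref{C:tail})}

We use Karamata's theorem \cite[Corollary 8.1.7]{BGT}. If $0<s<1$, $h$ is slowly varying and $1-\E[e^{-\lambda T^\star}]\sim\lambda^sh(1/\lambda)$ as $\lambda\to0$, then $\PP(T^\star>t)\sim t^{-s}h(t)/\Gamma(1-s)$. Put $D(\theta)=1-\E[e^{-\theta^2T^\star/2}]$.

Suppose $\beta_1>\beta_2$. Then $D(\theta)\sim\bar y\,\theta$, where $\bar y$ is found as follows. In case $(+-)$, \eqref{E:opp} gives $\bar y=x\E[V]/\beta_1$. If the coefficients have the same sign, then $\rho>1$ and
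\[
\bar y=y_0+2x\E[N],\qquad \E[N]=\alpha\,\E\Big[\frac{1-V}V\Big]=\frac{\alpha m}{\rho-1}.
\]
If a coefficient is zero, Remark \ref{R:zero} applies. In every case $\bar y=x(1-\beta_2)/(\beta_1-\beta_2)$.

Suppose $\beta_1\le\beta_2$. Then the coefficients have the same sign and $0<\rho\le1$. By Stirling's formula, $\PP(N=i)\sim c_*i^{-1-\rho}$. Therefore
\[
D(\theta)\sim\frac{c_*\Gamma(1-\rho)}\rho(2\theta x)^\rho\ \text{ if }\rho<1,\qquad D(\theta)\sim2c_*\theta x\log\frac1\theta\ \text{ if }\rho=1 .
\]
The case $\rho=1$ is the case $\beta_1=\beta_2=\beta$, where $c_*=\alpha m=(1-\beta)/(4\beta^2)$. It remains to put $\theta=\sqrt{2\lambda}$. \qed

\section{Case of several skew Brownian motions}\label{S:n}

\subsection{Product formula (proof of Theorem \ref{T:n})}

We use the triples of Lemma \ref{L:indep}, extended to $\zeta_j$ by their limits. For $1\le j<n$, we say that gap $j$ \emph{closes} if $\lambda_j(\zeta_j)<\infty$. By (b), $\zeta_j$ is then finite and the width of the gap tends to $0$ at $\zeta_j$.

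\textbf{Step 1: Reading one gap at a given local time.} Fix $1\le j<n$ and $\ell>0$, or $\ell=0$ if $x_j\ge0$. We claim that, almost surely, the set
\begin{equation}\label{E:set}
\{s\le\zeta_j:\lambda_j(s)=\ell\}
\end{equation}
is either empty or reduced to one point $s_j<\zeta_j$. By (b), we may work with the pair alone, where this set is the image under $A^j$ of $\{t\le T_j:L^j_t=\ell\}$. If $\ell>0$, the local time $L^j$ takes the value $\ell$ at a single instant almost surely. This instant is not $T_j$, because $\Lambda$ has no atom by Theorem \ref{T:joint}. If $\ell=0$ and $x_j\ge0$, then $A^j$ vanishes until $L^j$ starts to grow, so the set is $\{0\}$. This proves the claim.

When the set is not empty, we say that the reading \emph{succeeds}, and we call $\lambda_j'(s_j)$ its output. By definition, the law of the corresponding level of $K^{j+1}$, weighted by $e^{-\theta^2s_j/2}$, is $F_j(x_j+\beta_j\ell,\cdot)$. The output can be $0$ only if $X^{j+1}$ has not yet visited $0$. Since $X^{j+1}$ is positive at that moment, this forces $x_{j+1}>0$. So the output is always an admissible input for gap $j+1$.

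Symmetrically, gap $j$ can be read downwards, from a value of $\lambda_j'$ to a value of $\lambda_j$, and this gives $G_j$. By (a), the reading of an unbounded gap always succeeds, and $s_0,s_n$ are Brownian passage times. Their Laplace transforms are the two factors of $\omega$.

\textbf{Step 2: Proof of (i).} Start from $\ell_i=\ell_i(k_i)$. Read the gaps $i,i+1,\dots,n$ upwards and the gaps $i-1,\dots,0$ downwards, each output serving as the next input. Each gap is independent of its input, so the claim of Step 1 holds almost surely at every reading. Let $\mathcal E$ be the event that all the readings succeed, and let $\ell_j$, $j\neq i$, be the outputs.

Suppose $\tau<T$. By \eqref{E:clock}, $A^i_\tau$ belongs to the set \eqref{E:set} for gap $i$. Hence $A^i_\tau=s_i$ and $L^{i+1}_\tau=\ell_{i+1}$. By induction in both directions, $\mathcal E$ holds, $A^j_\tau=s_j$ and $L^j_\tau=\ell_j$ for all $j$. In particular $\tau=\sum_js_j$.

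Conversely, suppose that $\mathcal E$ holds, and let $t<\tau\wedge T$. Then $L^i_t\le\ell_i$, so $A^i_t\le s_i$, so $L^{i+1}_t\le\ell_{i+1}$, and so on in both directions. Thus $A^j_t\le s_j<\zeta_j$ for all $j$, and the widths of all the gaps are bounded away from $0$ on $[0,\tau\wedge T)$. As $\tau$ is finite, $\tau<T$.

So $\{\tau<T\}=\mathcal E$ almost surely. Integrating over the independent gaps one after the other gives \eqref{E:prod}.

\textbf{Step 3: Proof of (ii).} On the event that gap $i$ closes, put $s_i=\zeta_i$, $\ell_i=\lambda_i(\zeta_i)$ and $\ell_{i+1}=\lambda_i'(\zeta_i)$. These two local times are positive by Theorem \ref{T:joint}. Read the other gaps outwards as before.

If $T=T_i<\infty$, then gap $i$ closes, and the two identities in \eqref{E:clock} extend to $t=T$ by continuity. As in Step 2, all the readings succeed, $L^j_T=\ell_j$ and $A^j_T=s_j$. Since $s_j<\zeta_j$ for $j\ne i$, no other pair meets at $T$. Conversely, if gap $i$ closes and all the readings succeed, then $A^j_t\le s_j$ for all $j$ and all $t<T$. Hence $T\le\sum_js_j<\infty$, and only the pair $i$ can meet at $T$. The formula follows by integration, gap $i$ contributing $\nu_i$.

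\textbf{Step 4: Proof of (iii).} After $T_j$ we have $K^j=K^{j+1}$ and $A^j=\zeta_j$. We extend the reading of gap $j$ accordingly. If the gap closes before the input level is reached, we set $s_j=\zeta_j$ and take the output level equal to the input level. This adds the announced atom to $F_j$ and $G_j$. All the readings now succeed. By (c), the induction of Step 2 gives $A^j_\tau=s_j$ and $L^j_\tau=\ell_j$ for all $j$, whether or not $\tau<T$. \qed

\subsection{Resolvent (proof of Corollary \ref{C:res})}

Let $\nn$ be the excursion measure of $|B|$, normalised so that excursions reaching $y$ have mass $1/y$. The excursions of $X^j$ form a Poisson point process in the scale $L^j$. The positive ones have intensity $p_j\nn$, and the absolute values of the negative ones have intensity $q_j\nn$. Let $R$ be the lifetime of an excursion $\mathbf e$ and $H_y$ its hitting time of $y$. The classical exit formulas for Brownian motion in $(0,y)$ give
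\begin{gather}
\nn\big(1-e^{-\theta^2R/2}\ind_{\{H_y=\infty\}}\big)=\frac{\sigma'(y)}{\sigma(y)},\qquad
\nn\big(e^{-\theta^2H_y/2};H_y<\infty\big)=\frac1{\sigma(y)},\label{E:exc}\\
\nn\Big(\int_0^{R\wedge H_y}e^{-\theta^2t/2}\phi(\mathbf e_t)\,\dd t\Big)=2\int_0^y\phi(v)\frac{\sigma(y-v)}{\sigma(y)}\,\dd v .\label{E:green}
\end{gather}

For almost every $t>S$, the particle $W_t$ lies inside a gap, and the last barrier that it touched is one of the two ends of this gap, say $K^i$. Then $t$ belongs to an excursion of $X^i$ that has not yet reached the other end, and no barrier has moved since this excursion began. Apply the compensation formula \cite[Proposition XII.1.10]{RY} to the excursions of each $X^i$. The discounted law of the barriers at local time $\ell$ is $\mu_i(\ell,\cdot)$, and \eqref{E:green} produces the factor $h_i$. The same argument applies after coalescence, since a closed gap contributes nothing. \qed

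\subsection{Computation of the kernels (proof of Proposition \ref{P:kernels})}

The last assertion follows from the first by the symmetry $B\mapsto-B$ and the strong Markov property at the first contact with a barrier. Indeed, $\pi_j$ is the discounted probability that this contact is with $K^j$. So assume $x_1\ge0$.

\textbf{Step 1: Integral equations.} Suppose that $W$ last touched $K^1$, and that $K^2=k_2$. The excursions of $W$ into the gap have intensity $|a|\nn$ per unit of displacement of $K^1$. By \eqref{E:exc}, the discounted probability that $K^1$ moves from $k'$ to $k_1<k_2$ before $W$ touches $K^2$ is
\[
\exp\Big(-a\int_{k'}^{k_1}\frac{\sigma'(k_2-r)}{\sigma(k_2-r)}\dd r\Big)=\Big(\frac{\sigma(k_2-k_1)}{\sigma(k_2-k')}\Big)^a .
\]
The particle switches to $K^2$ at the discounted rate $|a|/\sigma(k_2-k_1)$. Similarly, when $W$ last touched $K^2$, the factor for a move from $k'$ to $k_2$ is $(\sigma(k'-k_1)/\sigma(k_2-k_1))^b$, and the rate is $|b|/\sigma(k_2-k_1)$.

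There are finitely many switches before any time $t<T^\star$. The paths with no switch give the atom of $F_1$. Summing over the positive numbers of switches, we see that the rest of $F_1$ and $G_1$ have densities, which form the minimal nonnegative solution of
\begin{equation}\label{E:volterra}
\begin{aligned}
\sy^{-a}F(k_1,k_2)&=|b|\int\sigma(k_2-k')^{-a-1}G(k',k_2)\,\dd k',\\
\sy^{b}G(k_1,k_2)&=|a|\su^{a+b-1}\sz^{-a}\ind_{\{k_1<x_2\}}+|a|\int\sigma(k'-k_1)^{b-1}F(k_1,k')\,\dd k' .
\end{aligned}
\end{equation}
The first integral is over the points $k'<k_2$ lying between $x_1$ and $k_1$. The second is over the points $k'>k_1$ lying between $x_2$ and $k_2$.

\textbf{Step 2: Reduction to $\theta=0$.} For $\theta>0$, let $s(k)=e^{2\theta k}/(2\theta)$, so that
\[
\sigma(k-k')=e^{-\theta(k+k')}(s(k)-s(k')).
\]
Let $F^0,G^0$ be functions attached to $\theta=0$ and to the starting points $s(x_1),s(x_2)$. Put
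\begin{align*}
F(k)&=e^{\theta(ax_1+(1-b)x_2-ak_1+(b+1)k_2)}F^0(s(k_1),s(k_2)),\\
G(k)&=e^{\theta(ax_1+(1-b)x_2+(1-a)k_1+bk_2)}G^0(s(k_1),s(k_2)).
\end{align*}
This substitution turns \eqref{E:volterra} into the same system with $\theta=0$, and so it preserves minimal solutions. It leaves $\eta$ unchanged. Collecting the exponents of $x_1,x_2,k_1,k_2$ shows that it also preserves \eqref{E:near} and \eqref{E:far}. We may thus take $\theta=0$.

\textbf{Step 3: Identification.} Let $\bar F,\bar G$ be the functions \eqref{E:near}--\eqref{E:far}. By Lemma \ref{L:pde} in the Appendix, they satisfy the differential form of \eqref{E:volterra} for $\eta\ne1$.

If $\eta<1$, the rectangle with opposite corners $(x_1,x_2)$ and $(k_1,k_2)$ lies in $\{k_1<k_2\}$. On its sides we have $\bar F(x_1,\cdot)=0$ and $\sy^b\bar G=|a|\su^{a+b-1}\sz^{-a}$ at $k_2=x_2$. So $(\bar F,\bar G)$ solves \eqref{E:volterra} on the rectangle. There, \eqref{E:volterra} is a Volterra system with bounded kernels, and its iterates converge to its only bounded solution. Hence $(F,G)=(\bar F,\bar G)$ for $\eta<1$.

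Let both coefficients be positive. The line $k_1=x_2$ is crossed only by the first integral in \eqref{E:volterra}, and $\bar F$ is continuous across it by Lemma \ref{L:pde}. For $k_1>x_2$ the second integral starts on the diagonal, where $\sy^b\bar G\to0$ because $b>0$. Thus $(\bar F,\bar G)$ is a nonnegative solution of \eqref{E:volterra}, and $F\le\bar F$, $G\le\bar G$ by minimality. For $k_1>x_2$, Theorem \ref{T:joint} and \eqref{E:table} give
\begin{equation}\label{E:mass}
\int F(k_1,k_2)\,\dd k_2=\PP(\tau^1(k_1)<T^\star)=
\begin{cases}1&\text{if }\rho\le0,\\ \PP(V<\xi)&\text{if }\rho>0,\end{cases}
\end{equation}
where $V\sim\mathcal B(\rho,m)$ and $\xi=\sz/\sd_1$. By Lemma \ref{L:mass}, $\bar F(k_1,\cdot)$ has the same integral. Hence $F(k_1,\cdot)=\bar F(k_1,\cdot)$ almost everywhere, and the second equation of \eqref{E:volterra} gives $G=\bar G$.

If both coefficients are negative, the roles of the two functions are exchanged. Now $\bar G$ is continuous across $k_2=x_1$, and $\sy^{-a}\bar F\to0$ on the diagonal because $a<0$. So again $F\le\bar F$ and $G\le\bar G$. For $k_2<x_1$, the integral $\int G\,\dd k_1=\PP(\tau^2(k_2)<T^\star)$ equals the right-hand side of \eqref{E:mass} with $\xi=\sz/\sd_2$. Lemma \ref{L:mass} gives $G=\bar G$, and the first equation of \eqref{E:volterra} gives $F=\bar F$. \qed

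\section{Appendix}

Here $\theta=0$, $\varepsilon_j$ is the sign of $\beta_j$, and $\bar F,\bar G$ are the functions \eqref{E:near}--\eqref{E:far}. The standard identities that we use can be found in \cite[Chapter 15 and formula 8.17.8]{DLMF}.

\begin{lem}\label{L:pde}
For $\eta\ne1$,
\begin{equation}\label{E:forward}
\varepsilon_1\partial_1(\sy^{-a}\bar F)=|b|\,\sy^{-a-1}\bar G,\qquad
\varepsilon_2\partial_2(\sy^{b}\bar G)=|a|\,\sy^{b-1}\bar F .
\end{equation}
Both functions are positive for $\eta>1$. If both coefficients are positive, $\bar F$ is continuous across $k_1=x_2$. If both are negative, $\bar G$ is continuous across $k_2=x_1$.
\end{lem}

\begin{proof}
We use Euler's transformation
\[
\hyp(A,B;D;s)=(1-s)^{D-A-B}\,\hyp(D-A,D-B;D;s)
\]
and the differentiation formulas
\begin{align}
\tfrac{\dd}{\dd s}\,\hyp(A,B;1;s)&=AB\,\hyp(A+1,B+1;2;s),\label{E:d1}\\
\tfrac{\dd}{\dd s}\big[s\,\hyp(A,B;2;hs)\big]&=\hyp(A,B;1;hs),\label{E:d2}\\
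\tfrac{\dd}{\dd s}\big[s^A\,\hyp(A,B;D;hs)\big]&=As^{A-1}\,\hyp(A+1,B;D;hs).\label{E:d3}
\end{align}

Let $\eta<1$. Since $\partial_2\eta=\varepsilon_1\sd_1\su/(\sz\sy^2)$, the second equation of \eqref{E:forward} follows from \eqref{E:d1}. Since $1-\eta=\su\sv/(\sz\sy)$, Euler's transformation gives
\begin{equation}\label{E:near2}
\begin{aligned}
\bar F&=|ab|\,\sd_1\sv^{-a-b}\sz^{b-1}\sy^{a-1}\,\hyp(1-a,1-b;2;\eta),\\
\bar G&=|a|\,\sv^{1-a-b}\sz^{b-1}\sy^{a-1}\,\hyp(1-a,1-b;1;\eta).
\end{aligned}
\end{equation}
The first equation follows from \eqref{E:d2} with $s=\sd_1/\sy$, for which $\varepsilon_1\partial_1s=\sv/\sy^2$.

Let $\eta>1$. We have $b+\rho^-=a+\rho^+=\gamma$ and $a-\rho^-=\gamma'$. The second equation follows from \eqref{E:d3} with $A=\gamma$ and $s=\sy/\sd_2$, for which $\partial_2s=\su/\sd_2^2$. Since $1-1/\eta=\su\sv/(\sd_1\sd_2)$, Euler's transformation gives
\begin{equation}\label{E:far2}
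\begin{aligned}
\bar F&=|\gamma|C\,\sz^{\rho^+}\sy^{\rho^-}\sv^{-a-b}\sd_1^{\gamma'}\sd_2^{\gamma'-1}\,\hyp(-\gamma',1-\gamma';1+|\rho|;1/\eta),\\
\bar G&=|a|C\,\sz^{\rho^+}\sy^{\rho^-}\sv^{1-a-b}(\sd_1\sd_2)^{\gamma'-1}\,\hyp(1-\gamma',1-\gamma';1+|\rho|;1/\eta).
\end{aligned}
\end{equation}
The first equation follows from \eqref{E:d3} with $A=-\gamma'$ and $s=\sy/\sd_1$, using $\partial_1s=-\sv/\sd_1^2$ and $\gamma\gamma'=ab$. All the terms of the series are positive in \eqref{E:far} if $a,b>0$, and in \eqref{E:far2} if $a,b<0$.

For the continuity we use Gauss's formula
\[
\hyp(A,B;D;1)=\frac{\Gamma(D)\Gamma(D-A-B)}{\Gamma(D-A)\Gamma(D-B)},\qquad D>A+B .
\]
If $a,b>0$ and $k_1\to x_2$, then \eqref{E:near2} and \eqref{E:far2} both give
\[
\bar F\to\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,\sv^{-a-b}\sz^b\sy^{a-1}.
\]
If $a,b<0$ and $k_2\to x_1$, then \eqref{E:near} and \eqref{E:far} both give
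\[
\bar G\to\frac{|a|\,\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)}\,\su^{a+b-1}\sz^{-a}\sy^{-b}. \qedhere
\]
\end{proof}

\begin{lem}\label{L:mass}
If both coefficients are positive and $k_1>x_2$, then $\int\bar F\,\dd k_2$ equals the right-hand side of \eqref{E:mass} with $\xi=\sz/\sd_1$. If both are negative and $k_2<x_1$, the same holds for $\int\bar G\,\dd k_1$ with $\xi=\sz/\sd_2$.
\end{lem}

\begin{proof}
In the first case $\sd_2=\sy+\su$ and $1-\xi=\su/\sd_1$. We integrate the series \eqref{E:far} term by term, using
\[
\int_0^\infty\sy^{i+\rho^-}(\sy+\su)^{-\gamma-1-i}\,\dd\sy=\su^{-b}\,\bb(i+\rho^-+1,b).
\]
In the second case $\sd_1=\sy+\sv$ and $1-\xi=\sv/\sd_2$. We integrate \eqref{E:far2}, using
\[
\int_0^\infty\sy^{i+\rho^-}(\sy+\sv)^{\gamma'-1-i}\,\dd\sy=\sv^{a}\,\bb(i+\rho^-+1,-a).
\]
In both cases the result is
\[
\xi^{\rho^+}(1-\xi)^m\sum_{i\ge0}\frac{\Gamma(i+m+\rho^+)}{\Gamma(m)\Gamma(i+1+\rho^+)}\,\xi^i .
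\]
For $\rho\le0$ this equals $1$ by the binomial series. For $\rho>0$ it is the standard expansion of the distribution function of $\mathcal B(\rho,m)$ at $\xi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AWY} E.~A\"id\'ekon, C.~Wang and Y.~Yu. Meeting of squared Bessel flow lines and application to the skew Brownian motion. arXiv:2411.04773, 2024.
\bibitem{BBKM} M.~Barlow, K.~Burdzy, H.~Kaspi and A.~Mandelbaum. Coalescence of skew Brownian motions. \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, 202--205, 2001.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BC} K.~Burdzy and Z.-Q. Chen. Local time flow related to skew Brownian motion. \emph{Ann. Probab.} 29, 1693--1715, 2001.
\bibitem{GM} A.~Gloter and M.~Martinez. Distance between two skew Brownian motions as a S.D.E. with jumps and law of the hitting time. \emph{Ann. Probab.} 41, 1628--1655, 2013. arXiv:1101.4801.
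\bibitem{GM2} A.~Gloter and M.~Martinez. Bouncing skew Brownian motions. \emph{J. Theoret. Probab.} 31, 319--363, 2018.
\bibitem{HS} J.~M. Harrison and L.~A. Shepp. On skew Brownian motion. \emph{Ann. Probab.} 9, 309--313, 1981.
\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
\bibitem{PW} J.~Pitman and M.~Winkel. Squared Bessel processes of positive and negative dimension embedded in Brownian local times. \emph{Electron. Commun. Probab.} 23, 2018.
\bibitem{PY} J.~Pitman and M.~Yor. A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 425--457, 1982.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.
\end{thebibliography}

\end{document}
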